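# Exact sensitivity of Rosenzweig–Porter eigenstates across the localization transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the response of the eigenstates of the Gaussian Rosenzweig–Porter model to a local perturbation. In the unitary class we solve the problem at the localization transition, where the typical response is largest and the sigma model does not apply. We obtain the parametric correlation function of the local density of states at arbitrary perturbation strength. The mean fidelity susceptibility is expressed through one confluent hypergeometric function, by a formula that is asymptotically exact in the fractal phase, at the transition and in the localized phase. We also determine the susceptibility of a single sample. In the fractal phase it is self-averaging for unitary symmetry, with the dimensionless value 1/3. For orthogonal symmetry it exceeds the previously proposed power law by a slowly diverging factor. In the localized phase its distribution is a mixture of stable laws of index 1/4.

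## I. Introduction

The fidelity susceptibility measures how fast an eigenstate changes when a parameter of the Hamiltonian is varied. It is a standard probe of ergodicity breaking [1]. For the Wigner–Dyson ensembles its distribution is known in the bulk and at the spectral edge [2].

The simplest ensemble in which ergodicity is broken is the Rosenzweig–Porter (RP) model [3], whose off-diagonal elements have variance $\propto N^{-\gamma}$. Its states are ergodic for $\gamma<1$, fractal for $1<\gamma<2$ and localized for $\gamma>2$ [4].

Skvortsov, Amini and Kravtsov [5] argued that the typical susceptibility to a local potential scales as $N^{\gamma-1}$ in the fractal phase and as $N^{3-\gamma}$ in the localized phase, with a peak at $\gamma=2$. These are order-of-magnitude estimates, obtained by cutting off a correlation function at the level spacing. Their sigma-model calculation of the correlation functions needs a mini-band with many levels, so it does not reach the peak. The susceptibility has since been studied numerically [6].

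The statistics of a single eigenvector in the fractal phase is now well understood [7,8]. At $\gamma=2$, the exact solutions known to us concern eigenvalues [9], and eigenvectors have been treated by weak-coupling expansions [10]. The closest exact results on eigenvectors are those of Kohler, Sommers, Åberg and Guhr [11]. They treat a doorway state coupled to a Poisson or Wigner–Dyson background by means of ratios of characteristic polynomials. At the RP transition the background is of neither type.

Here we combine the doorway representation with a solution for the critical background. We then prove limit laws for the susceptibility on both sides of the transition.

## II. Quantities of interest and summary of results

We consider the $N\times N$ Hamiltonian

$$H=D+X,\qquad \langle|X_{jk}|^2\rangle=\sigma^2=\sigma_0^2N^{-\gamma}\quad(j\ne k),\qquad \gamma>1. \tag{1}$$

The diagonal matrix $D$ has independent entries $d_j$ with a fixed centered Gaussian density $p$. The matrix $X$ is drawn independently from the GOE ($\beta=1$) or the GUE ($\beta=2$). The level spacing at the band center is $\delta=1/Np(0)$.

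As in Ref. [5], the drive is $\epsilon|r\rangle\langle r|$ with $\epsilon=\lambda N\delta$. Put $w_n=|\Psi_n(r)|^2$ and $\Omega_{nm}=(E_n-E_m)/\sigma$. The spectrally averaged susceptibility of one sample is

$$\chi_F=\chi_0\,\Xi,\qquad \chi_0=\frac{N\delta^2}{\sigma^2}\propto N^{\gamma-1},\qquad \Xi=\sum_{n\ne m}\frac{w_nw_m}{\Omega_{nm}^2}. \tag{2}$$

The results depend on the local coupling

$$\kappa_E=\pi N\sigma\,p(E)\propto N^{1-\gamma/2}. \tag{3}$$

At $\gamma=2$ the coupling $\kappa_0$ takes every positive value as $\sigma_0$ varies. Unless stated otherwise, limits refer to $N\to\infty$.

**Mean susceptibility.** For $\beta=2$ and every $\gamma>1$,

$$\langle\chi_F\rangle=[1+o(1)]\,\chi_0\int dE\,p(E)\,\mathcal M(\kappa_E), \tag{4}$$

$$\boxed{\ \mathcal M(\kappa)=\frac{\sqrt\pi\,\kappa}{8}\,{}_1F_1\!\left(-\tfrac12;3;-\tfrac{\kappa^2}{4}\right)-\frac{\kappa^2}{15}.\ } \tag{5}$$

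One has $\mathcal M\simeq\sqrt\pi\kappa/8$ at small $\kappa$ and $\mathcal M\simeq1/3-1/(2\kappa^2)$ at large $\kappa$.

**Single sample, fractal phase.** For $1<\gamma<2$,

$$\beta=2:\qquad \langle|\chi_F/\chi_0-\tfrac13|\rangle\to0, \tag{6}$$

$$\beta=1:\qquad \chi_F/\chi_0\to\infty\ \text{ in probability},\qquad \chi_F/\chi_0=O_P(\ln^2N). \tag{7}$$

Here $O_P$ denotes a bound in probability. The exponent $\gamma-1$ of Ref. [5] thus holds in both classes, but the pure power law holds only in the unitary class.

**Single sample, localized phase.** For $\gamma>2$, in distribution,

$$\frac{\chi_F}{\pi^2N\kappa_0^2}\to c_\beta\,e^{-2\zeta^2}\mathcal S,\qquad c_2=\frac12,\qquad c_1=\Big(\frac2\pi\Big)^6\Gamma(\tfrac34)^8. \tag{8}$$

The variable $\zeta$ is standard normal, and $\mathcal S$ is independent of it with $\langle e^{-\tau\mathcal S}\rangle=\exp(-\tau^{1/4})$. The scale is $N\kappa_0^2\propto N^{3-\gamma}$. The limiting density decays as $\chi_F^{-5/4}$, more slowly than the $\chi_F^{-3/2}$ suggested in Ref. [5].

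**Correlation functions at the transition.** Let $\beta=2$ and $\gamma=2$. For complex $\xi$ and $\operatorname{Re}\eta>0$ set

$$a=\eta-\xi,\qquad b=\eta+\xi,\qquad q=ab,$$

and define

$$Z_\kappa(\xi,\eta)=\frac{q^2}{4\xi\eta}\,[\Phi(a)-\Phi(b)], \tag{9}$$

$$\Phi(a)=\frac{e^{-2\kappa a}}{a^2}+\int_0^\infty\! d\tau\,\sqrt{\frac{2\kappa}{\tau}}\,\frac{I_1\big(2\sqrt{2\kappa\tau}\,(a+\tau)\big)}{a+\tau}\,e^{-\tau^2-2\eta\tau-2\kappa(a+\tau)}, \tag{10}$$

where $I_1$ is the modified Bessel function. The parametric correlator of the local density of states is

$$C_E(\omega,\lambda)=(N\delta)^2\Big\langle\sum_{n,m}w_n^{(0)}w_m^{(\lambda)}\,\delta(E-E_n^{(0)})\,\delta(E+\omega-E_m^{(\lambda)})\Big\rangle.$$

For real $t,\Omega\neq0$ its Fourier transform in the drive strength satisfies

$$\int d\epsilon\,e^{it\epsilon/\sigma}C_E(\sigma\Omega,\lambda)\to(N\delta)^2p(E)\,e^{it\Omega}\,Z_{\kappa_E}\!\Big(\tfrac{i\Omega}2,\sqrt{-\tfrac{\Omega^2}4-it\Omega}\Big). \tag{11}$$

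At $\lambda=0$ and $z>0$,

$$U_N(z)\equiv\Big\langle\sum_{n,m}\frac{z^2w_nw_m}{z^2+\Omega_{nm}^2}\Big\rangle\to\int dE\,p(E)\,U(z;\kappa_E), \tag{12}$$

$$U(z;\kappa)=\int_0^\infty dq\,e^{-q}Z_\kappa\Big(\tfrac z2,\sqrt{q+\tfrac{z^2}4}\Big).$$

Equation (12) gives the exact shape of the peak (Sec. IV D).

**Table I.** Size of $\chi_F$ in the three regimes.

| | fractal | critical | localized |
|---|---|---|---|
| mean, $\beta=2$ | $\chi_0/3$ | $\propto N$, Eq. (4) | $\propto N^{\gamma/2}$ |
| one sample, $\beta=2$ | $\chi_0/3$ | of order $N$ | $\propto N^{3-\gamma}$, Eq. (8) |
| one sample, $\beta=1$ | $\gg\chi_0$, Eq. (7) | not treated | $\propto N^{3-\gamma}$, Eq. (8) |

## III. The model in the doorway representation

Let $\mu_k$ be the eigenvalues of the matrix $H'=D'+X'$ obtained by deleting site $r$, and let $d=H_{rr}$. The Schur complement formula gives

$$G(E)=\sum_n\frac{w_n}{E-E_n}=\frac1{f(E)-d},\qquad f=E-\Sigma,\qquad \Sigma(E)=\sum_k\frac{\sigma^2s_k}{E-\mu_k}. \tag{13}$$

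The deleted row is Gaussian and rotation invariant. Hence the $s_k$ are independent of each other, of $H'$ and of $d$. Their density is $e^{-s}$ for $\beta=2$ and $(2\pi s)^{-1/2}e^{-s/2}$ for $\beta=1$. Define

$$x_k=\frac{E-\mu_k}\sigma,\qquad S_j=\sum_k\frac{s_k}{x_k^j},\qquad B=f'=1+S_2.$$

The Laurent expansion of (13) at $E_n$ gives $w_n=1/B(E_n)$. Its linear term gives $\sum_{m\ne n}w_m/\Omega_{nm}^2=g(E_n)$, so that

$$\Xi=\sum_nw_n\,g(E_n),\qquad g=\frac{BS_4-S_3^2}{B^3}\ge0. \tag{14}$$

Let $\tilde p\to p$ be the Gaussian density of $d$. Since $\sum_nw_n\delta(E-E_n)=\delta(f(E)-d)$, any function $\phi$ that does not depend on $d$ obeys

$$\Big\langle\sum_nw_n\phi(E_n)\Big\rangle_d=\int dE\,\tilde p(f(E))\,\phi(E). \tag{15}$$

We use the Wegner and Minami estimates [12], applied at fixed $X$. The number $\mathcal N_J$ of levels $\mu_k$ in an interval $J$ satisfies

$$\langle\mathcal N_J\rangle\le CN|J|,\qquad\langle\mathcal N_J(\mathcal N_J-1)\rangle\le CN^2|J|^2. \tag{16}$$

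The first bound gives $\sum_k|E-\mu_k|^{-1}=O_P(N\ln N)$. Therefore $\Sigma(E+iy)\to0$ in probability, uniformly in $y\ge0$.

Also $\|X\|\to0$ in probability. The global density of levels therefore tends to $p$, and with probability tending to one all levels lie in $[-\ln N,\ln N]$.

## IV. Exact solution at the localization transition

Throughout this section $\beta=2$ and $\gamma=2$.

### A. Correlation functions

Introduce

$$B_\xi=\frac{f(E+i\sigma\xi)-f(E-i\sigma\xi)}{2i\sigma\xi}=1+\sum_k\frac{s_k}{x_k^2+\xi^2}.$$

Suppose $\operatorname{Re}[q/(x_k^2+\xi^2)]\geq0$ for all $k$. Integration over the $s_k$ then gives

$$e^{q}\langle e^{-qB_\xi}\rangle=\Big\langle\prod_k\frac{x_k^2+\xi^2}{x_k^2+\eta^2}\Big\rangle\to Z_{\kappa_E}(\xi,\eta). \tag{17}$$

The limit is derived in the Appendix. It also holds if $E$ is replaced by a sequence tending to $E$.

The drive only shifts $d$ to $d+\epsilon$. Hence

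$$C_E(\omega,\lambda)=(N\delta)^2\big\langle\tilde p(f(E))\,\delta\big(f(E+\omega)-f(E)-\epsilon\big)\big\rangle.$$

The bounded factor $\tilde p(f(E))$ tends to $p(E)$ in probability. Equation (17) with $\xi=i\Omega/2$ and $q=-it\Omega$ now proves (11).

For (12) take $\xi=z/2$. The sum to be averaged equals

$$\frac{\sigma\xi}\pi\int dE\,|G(E+i\sigma\xi)|^2=\int dE\,\frac{|\operatorname{Im}G(E+i\sigma\xi)|}{\pi B_\xi}.$$

The average of $|\operatorname{Im}G|/\pi$ over $d$ is the harmonic extension of $\tilde p$, evaluated at $f(E+i\sigma\xi)$. It has unit integral over $E$ and tends to $p(E)$ in probability. By Scheffé's lemma it converges in $L^1$, jointly in $E$ and the disorder. Since $0<1/B_\xi\le1$, we may replace it by $p(E)$. Writing $1/B_\xi=\int_0^\infty e^{-qB_\xi}dq$ proves (12).

### B. A level-repulsion bound

To extract $\langle\Xi\rangle$ we must exchange the limits $z\to0$ and $N\to\infty$. For $\Omega\ne0$ the weighted density of pairs is

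$$\Big\langle\sum_{n\ne m}w_nw_m\delta(\Omega-\Omega_{nm})\Big\rangle=\int dE\,\big\langle\tilde p\big(f(E-\tfrac{\sigma\Omega}2)\big)\,\delta(\Omega B_{i\Omega/2})\big\rangle.$$

The function $B_{i\Omega/2}$ can vanish only if $|x_k|<|\Omega|/2$ for some $k$. It is linear in the corresponding $s_k$, whose density is at most 1. The pair density is therefore at most

$$\frac{p(0)}{|\Omega|}\Big\langle\int dE\sum_k\Big(\frac{\Omega^2}4-x_k^2\Big)_+\Big\rangle\le\frac{\kappa_0\Omega^2}{6\pi}.$$

Integrating against $z^2/[\Omega^2(\Omega^2+z^2)]$ gives, for every $N$,

$$0\le\langle\Xi\rangle-\frac{U_N(z)-U_N(0^+)}{z^2}\le\frac{\kappa_0z}6. \tag{18}$$

Thus the limit of $\langle\Xi\rangle$ is the coefficient of $z^2$ on the right-hand side of (12).

### C. Closed form for the mean susceptibility

The Appendix also gives the representation

$$Z_\kappa=1-\frac{\kappa q}\eta+\frac{q^2}{\xi\eta}\sum_{n\ge2}\frac{(-\kappa)^n}{n!}\,\mathcal H\big[\xi\,\eta^{1-n}q^{n-2}\big], \tag{19}$$

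where, for sufficiently large $L$,

$$\mathcal H\phi=\frac1{\pi i}\int_{-\infty}^\infty d\xi'\int_{L-i\infty}^{L+i\infty}d\eta'\,e^{(\eta'-\eta)^2-(\xi'-\xi)^2}\phi(\xi',\eta'). \tag{20}$$

This is the heat operator $\exp[(\partial_\xi^2-\partial_\eta^2)/4]$.

Insert (19) into $U=2\int_\xi^\infty\eta\,e^{-q}Z_\kappa\,d\eta$. With $L=\eta+\text{const}$, the sum of absolute values of the terms grows at most exponentially in $\eta$. We may therefore integrate term by term, and the errors below are uniform for bounded $\kappa$.

The first two terms of (19) give $1-\frac{\sqrt\pi}2\kappa(1-\xi^2)+O(\xi^3)$. For $n\ge2$ expand

$$\xi\eta^{1-n}q^{n-2}=\sum_j(-1)^j\binom{n-2}j\xi^{2j+1}\eta^{-m},\qquad m=2j+3-n.$$

We need two integrals:

$$\xi^{-1}\mathcal H[\xi^{2j+1}]=(\tfrac32)_j\Big[1+\tfrac{2j}3\xi^2+\dots\Big],$$

$$\int_0^\infty d\eta\,\eta^{2l}e^{-\eta^2}\mathcal H[\eta^{-m}]=\frac{(2l)!\,\sqrt\pi}{2^{2l+1}\,\Gamma(m/2+l+1)}.$$

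The first is a Gaussian moment, with $(\cdot)_j$ the Pochhammer symbol. For the second, integrate over $\eta$ first and apply Hankel's formula in the variable $\eta'^2$.

Next, $q^2e^{-q}=e^{-\eta^2}[\eta^4+\xi^2(\eta^4-2\eta^2)+\dots]$, and moving the lower limit from $\xi$ to $0$ costs $O(\xi^5)$. One monomial therefore contributes

$$\frac2\xi\int_\xi^\infty d\eta\,q^2e^{-q}\,\mathcal H[\xi^{2j+1}\eta^{-m}]=\frac{3\sqrt\pi\,(3/2)_j}{2\,\Gamma\big(j+\frac{9-n}2\big)}\Big[1+\frac{n-4}3\xi^2\Big]+O(\xi^4).$$

The bracket does not depend on $j$. The Chu–Vandermonde identity performs the sum over $j$, with the result

$$U=1+\sum_{n\ge1}A_n(-\kappa)^n\Big[1+\frac{n-4}{12}z^2\Big]+O(z^3),\qquad A_n=\frac{3\sqrt\pi\,\Gamma(1+\frac n2)}{2\,n!\,\Gamma(3-\frac n2)\,\Gamma(\frac{n+5}2)}. \tag{21}$$

The only nonzero even coefficients are $A_2=2/5$ and $A_4=2/105$. The odd ones are

$$A_{2j+1}=\frac{\sqrt\pi}2\,\frac{(-3/2)_j}{j!\,(3)_j}\Big(-\frac14\Big)^j.$$

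Since $(2j-3)(-3/2)_j=-3(-1/2)_j$, the coefficient of $z^2$ in (21) is the function (5). This proves (4) at $\gamma=2$.

The constant term gives the mean inverse participation ratio at the transition, $\langle\sum_nw_n^2\rangle\to\int p(E)\,\mathcal P(\kappa_E)\,dE$, where

$$\mathcal P(\kappa)=1+\frac{2\kappa^2}5+\frac{2\kappa^4}{105}-\frac{\sqrt\pi\,\kappa}2\,{}_1F_1\!\left(-\tfrac32;3;-\tfrac{\kappa^2}4\right). \tag{22}$$

At large $\kappa$ the growing terms cancel and $\mathcal P\simeq\kappa^{-2}$, in agreement with the fractal-phase result [7,8]. Equation (21) also relates sensitivity to localization exactly:

$$\mathcal M=\tfrac13(1-\mathcal P)+\tfrac1{12}\,\kappa\,\mathcal P'. \tag{23}$$

### D. Shape and height of the peak

The mean (4) has no peak, because rare resonances dominate it for $\gamma>2$. A peak appears when small frequencies are cut off at the level spacing, as in Ref. [5].

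We use the regularization of Ref. [1]. Replace $\Omega^{-2}$ in (2) by $\Omega^2/(\Omega^2+z^2)^2$, with $\sigma z=\nu\delta/\pi$, and call the result $\chi_\nu$. Both $U_N$ and $\langle1/B_{z/2}\rangle$ are concave in $z^2$, so their limits can be differentiated. This gives

$$\frac{\langle\chi_\nu\rangle}N\to\frac{\pi^2}{\kappa_0^2}\int dE\,p(E)\,\frac{\partial U(z;\kappa_E)}{\partial z^2}\bigg|_{z=\nu/\kappa_0}. \tag{24}$$

*Localized side.* For large $z$ and bounded $\kappa$, Eq. (19) gives $U=1-2\kappa/z+O(\kappa/z^2)$. Thus (24) behaves as $\pi^2\kappa_0^2/(\sqrt2\,\nu^3)$ when $\kappa_0\to0$.

*Fractal side.* Use $I_1(2y)\le ye^{2y}$ in (10). The total exponent becomes $-(a+\tau)(\sqrt\tau-\sqrt{2\kappa})^2-b\tau$, so the integral is $O(\kappa e^{-\kappa q/\eta})$ for $a,b>0$. This is negligible when $\kappa\to\infty$ at fixed $y=\kappa z$. The first term of (10) then gives

$$\kappa^2U\to U_\infty(y)=\frac{1+y}2+\frac{1-e^{-2y}}{4y}=1+\frac{y^2}3+O(y^3). \tag{25}$$

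This is the Lorentzian transform of $\delta(x)+(1-\sin^2x/x^2)/2\pi$, which is the low-frequency sigma-model correlator of Ref. [5] at $\lambda=0$. Since $0\le\partial U/\partial z^2\le\mathcal M$ is bounded, (24) decays as $\kappa_0^{-2}$.

Equation (24) therefore has a maximum at finite $\kappa_0$ and joins the power laws $N^{3-\gamma}$ and $N^{\gamma-1}$.

*Single sample.* The unregularized $\chi_F$ is also of order $N$ at the transition. The upper bound in probability follows from (4). For the lower bound, let $\hat U(z)\le1$ be the sum in (12) before averaging. Then

$$\Xi\ge\Big[\hat U(z)-\sum_nw_n^2\Big]\Big/z^2.$$

If $\sum_n w_n^2>1-\theta$ with $\theta<1/2$, some level has $w_n>1/2$ and $S_2(E_n)<2\theta$. By (15) and (17), the limiting probability of this event is at most $2e\int p(E)\,Z_{\kappa_E}(0,(2\theta)^{-1/2})\,dE$. This tends to zero with $\theta$, because $Z_\kappa(0,\eta)\le Z_\kappa(1,\eta)\to0$ at large $\eta$ by the bound above. Finally $U\to1$ at large $z$, so a large fixed $z$ gives $\hat U(z)>1-\theta/2$ with probability close to one.

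## V. Fidelity susceptibility in the fractal phase

### A. The local limit

Let $1<\gamma<2$, and let $E^*_N\to E$ be deterministic. We use two published results, valid for both values of $\beta$.

- **Fixed-energy universality** (Ref. [13], Theorem 2.2 and the following remark). The points $u_k=Np(E)(\mu_k-E^*_N)$ converge to the $\mathrm{Sine}_\beta$ process of unit density.
- **The local law** [14]. If $y_N$ is of order $N\sigma^2$, then $N^{-1}\sum_k(E^*_N+iy_N-\mu_k)^{-1}\to\int p(v)\,dv/(E+i0-v)$ in probability.

Both require the density of the $d_j$ near $E$ to be bounded above and below down to a scale polynomially smaller than $N\sigma^2$. This holds with probability tending to one, because $N\sigma^2$ exceeds $1/N$ by a power of $N$.

The local law also holds for $\Sigma/N\sigma^2$, whose variance over the $s_k$ is $O_P(1/Ny_N)$.

Put $T_j(u)=\sum_ks_k/(u-u_k)^j$. By (16), the points with $|u_k|>R$ contribute $O(1/R)$ on average when $j\ge2$. Since $S_j=(\kappa_E/\pi)^jT_j$ and $\kappa_E\to\infty$, the function $g$ converges in law to

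$$g_\infty=\frac{T_2T_4-T_3^2}{T_2^3}$$

on the sine process. We now show that

$$\langle g_\infty\rangle=\tfrac13\quad(\beta=2),\qquad\langle g_\infty\rangle=\infty\quad(\beta=1). \tag{26}$$

For $\beta=2$, the ratio formula for the sine process [15] reads

$$\Big\langle\prod_k\frac{u_k^2+\xi^2}{u_k^2+\eta^2}\Big\rangle=\frac{b^2e^{-2\pi a}-a^2e^{-2\pi b}}{4\xi\eta}.$$

Integration over $q$ gives $\langle[\sum_ks_k/(u_k^2+\xi^2)]^{-1}\rangle=\pi^{-2}U_\infty(2\pi\xi)$. Concavity allows differentiation under the average at $\xi^2=0$, which gives $\langle T_4/T_2^2\rangle=4/3$.

The stationary process $T_3/T_2^2$ is smooth. Its derivative $-3T_4/T_2^2+4T_3^2/T_2^3$ is integrable, since $T_3^2\le T_2T_4$, and so has zero mean. Hence $\langle T_3^2/T_2^3\rangle=1$ and $\langle g_\infty\rangle=1/3$.

For $\beta=1$, order the points by their distance from $u=0$. If $|u_2|\ge2|u_1|$, Lagrange's identity gives

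$$g_\infty\ge\frac{s_1t}{4(s_1+t)^3},\qquad t=u_1^2\sum_{k\ge2}\frac{s_k}{u_k^2}.$$

For $t\le1$ the average over $s_1$ is at least $c\,t^{-1/2}$. A positive density of points have no neighbor within some fixed distance and have the sum over the other points bounded by a fixed constant. By stationarity, these points contribute a multiple of $\int_0du_1/u_1=\infty$.

### B. Mean susceptibility for unitary symmetry

Order the levels so that $|x_1|\le|x_2|\le\dots$. Put $y_k=s_k/x_k^2$, and add an index $0$ with $y_0=1$ and $1/x_0=0$. Then

$$BS_4-S_3^2=\sum_{k<l}y_ky_l\big(x_k^{-1}-x_l^{-1}\big)^2\le2\sum_k\frac{y_k(B-y_k)}{x_k^2}.$$

Separating the term $k=1$ gives

$$g\le\frac{2s_1t}{(s_1+t)^3}+\frac2{s_1+s_2},\qquad t=x_1^2(B-y_1)\ge s_2\,\frac{x_1^2}{x_2^2}. \tag{27}$$

The variable $t$ does not depend on $s_1$. The first term in (27) has unit integral over $s_1$ and is at most $2/t$, and $1/t$ is tight by universality. The second term has a fixed distribution with mean 2.

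So $\langle g\rangle\le3$, and $g(E)$ is uniformly integrable in $N$. It follows that $\langle\tilde p(f)g\rangle\to p(E)/3$ for each $E$, with a uniform bound.

To control $|E|>1$, choose $1/\gamma<\theta<1$. Either $|f|\ge|E|/2$ or $|\Sigma|>|E|/2$, so

$$\tilde p(f)\le\tilde p(E/2)+C\sum_k\Big|\frac{\sigma^2s_k}{E(E-\mu_k)}\Big|^\theta.$$

By (27), the average of $s_k^\theta g$ over the $s$ variables is bounded by a constant. Since $1/2<\theta<1$, the sum contributes $O(N\sigma^{2\theta})\to0$ to (15).

Thus $\langle\Xi\rangle\to1/3$, which is (4) in the fractal phase. This derivation of $\mathcal M(\infty)=1/3$ is independent of the critical solution.

### C. Self-averaging

Fix $d$ and set

$$\rho=Np(d),\qquad\Lambda=\pi\rho\sigma^2,\qquad\Sigma_0=N\sigma^2\,\mathrm{p.v.}\!\int\frac{p(v)\,dv}{d-v}.$$

Parametrize the mini-band by $E(x)=d+\Sigma_0+\Lambda x$, and define

$$F_N(u)=\frac{\Sigma(E(x)+u/\rho)-\Sigma_0}\Lambda,\qquad F_N'=-\frac{T_2}\pi.$$

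Universality determines the limit of $F_N$ up to an additive constant. We fix this constant by a Cauchy-averaging argument of the kind used by Aizenman and Warzel [16].

Let $x$ be an independent standard Cauchy variable. For $\tau>0$ the function $e^{-i\tau\Sigma/\Lambda}$ is bounded and analytic in the upper half-plane, so averaging over $x$ amounts to setting $x=i$. The local law then gives

$$\langle e^{-i\tau F_N(iy)}\rangle\to e^{-\tau}\qquad\text{for every }y\ge0. \tag{28}$$

In particular $F_N(0)$ is tight. Every subsequential limit of $(x,F_N)$ therefore has the form $(x,F+h)$. Here $h$ is a real random variable, and

$$F(u)=\frac1\pi\,\mathrm{p.v.}\sum_k\frac{s_k}{u-u_k}$$

is built on a sine process independent of $x$. The variable $F(iy)$ has mean $-i$ and variance $O(1/y)$. Letting $y\to\infty$ in the limit of (28) gives $\langle e^{-i\tau h}\rangle=1$, so $h=0$.

The eigenvalues solve $F_N(u)=x+u/\rho\Lambda$, and $1/w_n=1+\rho\Lambda|F_N'|$, where $\rho\Lambda\to\infty$. For any $\ell>0$, Eq. (14) can be written as

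$$\Xi=\int dx\,Y_{N,\ell}(x),\qquad Y_{N,\ell}(x)=\frac{\rho\Lambda}\ell\sum_{0\le\rho(E_n-E(x))<\ell}w_n\,g(E_n).$$

Jointly with $x$, the integrand converges in law to

$$Y_\ell(x)=\frac1\ell\sum_{0\le u<\ell,\ F(u)=x}\frac{g_\infty(u)}{|F'(u)|}.$$

The sine process with independent marks $s_k$ is ergodic. Hence $Y_\ell(x)\to\bar Y(x)=\langle Y_1(x)\rangle$ as $\ell\to\infty$. The substitution $x=F(u)$ shows that $\int\bar Y\,dx=\langle g_\infty\rangle$.

Take any bounded, compactly supported $\psi$ with $0\le\psi\le\bar Y$. By bounded convergence, $\langle\int(\psi-Y_{N,\ell})_+\,dx\rangle$ tends to zero when first $N\to\infty$ and then $\ell\to\infty$. So $\Xi\ge\int\psi\,dx-o_P(1)$, and therefore

$$\operatorname{Prob}(\Xi>c)\to1\qquad\text{for every }c<\langle g_\infty\rangle. \tag{29}$$

For $\beta=2$, this bound and $\langle\Xi\rangle\to1/3$ prove (6). For $\beta=1$ it proves the divergence in (7).

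### D. Upper bound for orthogonal symmetry

We have

$$g\le\frac{S_4}{B^2}\le\frac1{s_1+(s_2+s_3)\,x_1^2/x_3^2},\qquad\text{so}\qquad\langle g\rangle_s\le C\Big|\frac{x_3}{x_1}\Big|.$$

Let $\mu_k$ be the level nearest to $E$, and let $\ell_k$ be its distance to its second nearest neighbor. Then $|x_3/x_1|\le1+\ell_k/|E-\mu_k|$.

With probability tending to one, $\sum_k\ell_k\le C\ln N$, all spacings of the $\mu_k$ exceed $N^{-3}$, and all $s_k$ lie in $[N^{-3},N]$. On this event no $E_n$ lies within $N^{-10}$ of any $\mu_k$, since a single pole dominates $f-d$ there. Integrating (15) over the rest of $[-\ln N,\ln N]$ gives $O(\ln^2N)$. Markov's inequality completes the proof of (7).

## VI. Fidelity susceptibility in the localized phase

### A. Distribution

Let $\gamma>2$. Fix $d$, put $e_k=\mu_k-d$, and choose $0<\theta<(\gamma-2)/6$. With probability tending to one,

$$\max_ks_k\le N^\theta,\qquad\sum_k\frac1{|e_k|}\le N^{1+\theta},\qquad\sum_{k\ne l}\frac1{|e_k||e_k-e_l|}\le N^{2+\theta}. \tag{30}$$

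Only the last bound needs an argument. Pairs with $|e_l|>2|e_k|$ contribute at most $2(\sum_k|e_k|^{-1})^2=O_P(N^2\ln^2N)$. Group the other pairs dyadically by $|e_k|\sim R$ and $|e_k-e_l|\sim R'\lesssim R$. By (16), a group contains $O(N^2RR')$ pairs on average. With probability tending to one, only the $O(\ln^2N)$ groups with scales between $N^{-3}$ and $2\ln N$ are occupied.

Assume (30), and consider the interval $|E-\mu_k|\le2\sigma^2s_k/|e_k|$. Its length is negligible compared with $|e_k|$ and with every $|e_k-e_l|$. On it, the other poles contribute $O(\sigma^2N^{2+2\theta}|e_k|)=o(|e_k|)$ to $\Sigma$. They contribute $O(\sigma^2N^{4+3\theta}e_k^2)=o(e_k^2/\sigma^2s_k)$ to $B$. Uniformly in $k$, there is therefore an eigenvalue with

$$E_k-\mu_k\simeq\frac{\sigma^2s_k}{e_k},\qquad w_k\simeq\frac{\sigma^2s_k}{e_k^2}.$$

The remaining eigenvalue is $d+O(\sigma^2N^{1+2\theta})$, and its weight tends to 1. The pairs containing it contribute $[1+o(1)]\,2S_4(d)$ to $\Xi$. All other pairs contribute at most

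$$\sum_kw_k^2\sum_{l\ne k}\Omega_{kl}^{-2}\le C\sigma^6N^{6+6\theta}=o(\kappa_0^4).$$

We next replace the $\mu_k$ by the $d_k$. Let $Q=(d-D')^{-1}$ and $K=|Q|^{1/2}X'|Q|^{1/2}$. In Hilbert–Schmidt norm,

$$\langle\|K\|^2\rangle_X\le2\sigma^2(\operatorname{Tr}|Q|)^2\to0\quad\text{in probability}.$$

The Neumann series gives $\|(d-H')^{-1}-Q\|\le2\|K\|\|Q\|=o_P(N)$. By the Hoffman–Wielandt inequality, the replacement changes $S_4/\kappa_0^4$ by $o_P(1)$.

The $d_k$ are independent, so

$$\langle e^{-2\tau S_4/\kappa_d^4}\rangle\to\exp\Big[-\int\frac{du}\pi\big(1-\langle e^{-2\tau s/u^4}\rangle\big)\Big]=\exp\Big[-\frac2\pi\,\Gamma(\tfrac34)\,\langle s^{1/4}\rangle\,(2\tau)^{1/4}\Big].$$

Here $\langle s^{1/4}\rangle=\Gamma(5/4)$ for $\beta=2$, and $\langle s^{1/4}\rangle=2^{1/4}\Gamma(3/4)/\sqrt\pi$ for $\beta=1$. The exponent is thus $-(c_\beta\tau)^{1/4}$. Finally $(\kappa_d/\kappa_0)^4$ tends in law to $e^{-2\zeta^2}$, and $\chi_0\kappa_0^4=\pi^2N\kappa_0^2$. This proves (8).

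### B. Mean susceptibility for unitary symmetry

Write $g=\sum_kg_k$ with

$$g_k=\frac{s_k}{x_k^4B^2}\Big(1-\frac{S_3^2}{BS_4}\Big)\le\frac{s_k}{(x_k^2+s_k)^2}.$$

By (15),

$$\langle\Xi\rangle=(N-1)\,\sigma\int dx\,\langle\tilde p(f)\,g_k\rangle,$$

where $k$ is chosen uniformly at random and $E=\mu_k+\sigma x$.

The Minami bound gives $\sum_{l\ne k}|\mu_k-\mu_l|^{-1}=O_P(N\ln^2N)=o_P(1/\sigma)$. The other levels therefore drop out, so that $f-\mu_k\to0$ and $g_k\to s_kx^2/(x^2+s_k)^3$ in probability. The bound on $g_k$ is integrable over $x$ and $s_k$. Dominated convergence gives

$$\frac{\langle\Xi\rangle}{N\sigma}\to\frac\pi8\,\langle s^{-1/2}\rangle\int p^2\,dE=\frac{\pi^{3/2}}8\int p^2\,dE.$$

This is (4) for $\gamma>2$. It also confirms the small-$\kappa$ limit of (5) independently.

## VII. Conclusion

For the unitary RP model, one explicit function gives the mean fidelity susceptibility for all $\gamma>1$. At the transition we also obtained the parametric correlator for a local drive, the shape of the regularized peak, and the relation (23) to the inverse participation ratio.

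The same function covers a diagonal drive with independent centered entries of variance $W^2$. The cross terms between sites average to zero, so its mean susceptibility is $W^2\langle\Xi\rangle/\sigma^2$.

Equations (6)–(8) prove the exponents $\gamma-1$ and $3-\gamma$ proposed in Ref. [5], including the change of behavior at $\gamma=3$. They supply the constant in the unitary fractal phase and the full distribution in the localized phase. They also show that the two symmetry classes differ by an unbounded factor in the fractal phase.

We have not determined the full distribution of $\chi_F$ at $\gamma=2$, the critical correlators for orthogonal symmetry, or the precise rate of divergence in (7).

## Appendix: Derivation of Eqs. (9), (17) and (19)

We measure energies from $E$ in units of $\sigma$. That a diffusion equation in the spectral parameters governs the Poisson–GUE crossover was shown by Guhr [9]. Related determinantal formulas appear in Ref. [17]. We give a direct derivation.

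**Average over $X$.** Define

$$r_\mu(x,y)=\prod_j\frac{x-\mu_j}{y-\mu_j},\qquad k_\mu(x,y)=\frac{r_\mu(x,y)-1}{x-y}.$$

As a function of $x$, $k_\mu$ is the polynomial of degree at most $N-2$ that interpolates $1/(y-x)$ at the points $\mu_j$. With $\Delta$ the Vandermonde determinant, the Schur complement formula gives

$$\Delta(\mu)\det[k_\mu(x_\alpha,y_{\alpha'})]_{l\times l}=(-1)^l\det\begin{pmatrix}\mu_j^m&(y_{\alpha'}-\mu_j)^{-1}\\x_\alpha^m&0\end{pmatrix},\qquad0\le m\le N-2.$$

The eigenvalue density of the GUE with an external source [18] states that, for symmetric $\phi$,

$$\langle\phi(\mu)\rangle_X=\frac{\langle\Delta(\mathbf d+\boldsymbol\zeta)\,\phi(\mathbf d+\boldsymbol\zeta)\rangle}{\Delta(\mathbf d)}.$$

Here $\mathbf d$ lists the entries of $D'$, and all $\zeta$ variables are independent standard normals.

Average the bordered determinant row by row. The entry $\mu_j^m$ becomes $h_m(d_j)$, where $h_m(x)=\langle(x+\zeta)^m\rangle$ is a monic polynomial. In the last rows write $x^m=\langle h_m(x+i\zeta)\rangle$. Column operations turn the $h_m$ back into monomials, and so

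$$\langle\det k_\mu(x_\alpha,y_{\alpha'})\rangle_X=\langle\det k_{\mathbf d}(x_\alpha+i\zeta_\alpha,\;y_{\alpha'}+\zeta'_{\alpha'})\rangle_{\zeta,\zeta'}. \tag{A1}$$

**Average over $D$.** The function $N\langle(y-d_j)^{-1}\rangle$ is uniformly bounded. For $\pm\operatorname{Im}y>0$ it tends to $h\mp i\kappa$, where $h$ is real and $\kappa=\kappa_E$. Hence

$$\langle r_{\mathbf d}(x,y)\rangle\to e^{(h\mp i\kappa)(x-y)}.$$

For two ratios write $x_{1,2}=v+u\pm i\xi$ and $y_{1,2}=v\pm i\eta$. Then

$$\frac{(x_1-d_j)(x_2-d_j)}{(y_1-d_j)(y_2-d_j)}=1+\frac{R_1}{y_1-d_j}+\frac{R_2}{y_2-d_j},\qquad R_{1,2}=u\pm\frac{i(u^2-q)}{2\eta}.$$

Independence of the $d_j$ gives

$$\langle r_{\mathbf d}(x_1,y_1)\,r_{\mathbf d}(x_2,y_2)\rangle\to e^{2hu+\kappa(u^2-q)/\eta}. \tag{A2}$$

These limits may be taken inside (A1). First move the $y$ integrations to the lines $\operatorname{Im}y_{1,2}=\pm L$, which crosses no pole. On these lines the left side of (A2) is bounded, for all $N$, by

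$$e^{C(|R_1|+|R_2|)}\le\exp\Big[\frac{C'}L\sum_\alpha\big(|x_\alpha|^2+|y_\alpha|^2\big)\Big].$$

Single ratios are bounded by $e^{C|x-y|}$. Since $\det k$ is entire in the $x_\alpha$, the maximum principle extends these bounds across the removable singularities $x_\alpha=y_{\alpha'}$. For large $L$ the Gaussian weights dominate.

**The remaining Gaussian integrals.** For $l=1$ the limiting integrand is entire in $x-y$, and the shift $i\zeta-\zeta'$ is rotation invariant in the complex plane. The average leaves the integrand unchanged. So $\langle r_\mu\rangle$ and $\langle r_{\mathbf d}\rangle$ have the same limit.

For $l=2$ take $x_{1,2}=\pm i\xi$ and $y_{1,2}=\pm i\eta$. The limiting integrand does not depend on $v$ and is entire in $u$. The shift of $u$ is again rotation invariant, and it is independent of the shifts of $\xi$ and $\eta$. We may therefore set $u=0$. The remaining two integrals form the operator $\mathcal H$ of Eq. (20).

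Expand the determinants on both sides of (A1). This shows that the average in (17) has a limit $Z$, which satisfies

$$\frac{Z-\varphi(a)}{a^2}-\frac{Z-\varphi(b)}{b^2}=\mathcal H\Big[\frac{e^{-\kappa q/\eta}-\varphi(a)}{a^2}-\frac{e^{-\kappa q/\eta}-\varphi(b)}{b^2}\Big], \tag{A3}$$

where $\varphi(a)=2e^{-\kappa a}\cos ha-1=1-2\kappa a+O(a^2)$.

For any entire function $\psi$ of exponential type, completing the square gives

$$\mathcal H\big[e^{-2\tau\eta}\psi(a)\big]=e^{-\tau^2-2\tau\eta}\,\psi(a+\tau), \tag{A4}$$

and the same holds with $b$ in place of $a$. At $\tau=0$ this shows that $\mathcal H$ leaves such functions unchanged. We may therefore replace $\varphi(a)$ in (A3) by either $1-2\kappa a$ or $e^{-2\kappa a}$, and $h$ drops out.

Since $a^{-2}-b^{-2}=4\xi\eta/q^2$, the first choice gives (19).

For the second choice use $q/\eta=2a-a^2/\eta$. Termwise integration of the Bessel series gives

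$$\frac{e^{-\kappa q/\eta}-e^{-2\kappa a}}{a^2}=\int_0^\infty d\tau\,e^{-2\tau\eta}\,\sqrt{\frac{2\kappa}\tau}\,\frac{I_1(2a\sqrt{2\kappa\tau})}a\,e^{-2\kappa a},$$

and likewise for $b$. On the line $\operatorname{Re}\eta=L$, the integral of the absolute value is at most $Ce^{2\kappa|a|+\kappa|a|^2/L}$. So $\mathcal H$ may be applied under the integral sign, and (A4) yields (9) and (10).

## References

[1] M. Pandey, P. W. Claeys, D. K. Campbell, A. Polkovnikov, and D. Sels, Phys. Rev. X **10**, 041017 (2020); D. Sels and A. Polkovnikov, Phys. Rev. E **104**, 054105 (2021).

[2] P. Sierant, A. Maksymov, M. Kuś, and J. Zakrzewski, Phys. Rev. E **99**, 050102(R) (2019); J. Telles de Miranda and T. Micklitz, arXiv:2608.16847.

[3] N. Rosenzweig and C. E. Porter, Phys. Rev. **120**, 1698 (1960).

[4] V. E. Kravtsov, I. M. Khaymovich, E. Cuevas, and M. Amini, New J. Phys. **17**, 122002 (2015).

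[5] M. A. Skvortsov, M. Amini, and V. E. Kravtsov, *Sensitivity of (multi)fractal eigenstates to a perturbation of the Hamiltonian*, arXiv:2205.10297.

[6] T. Čadež, D. K. Nandy, D. Rosa, A. Andreanov, and B. Dietz, New J. Phys. **26**, 083018 (2024). For related work on the quantum metric, see A. Gill, K.-Y. Kim, K. Pal, and K. Pal, arXiv:2507.13067.

[7] E. Bogomolny and M. Sieber, Phys. Rev. E **98**, 032139 (2018); P. von Soosten and S. Warzel, Lett. Math. Phys. **109**, 905 (2019); L. Benigni, Ann. Inst. H. Poincaré Probab. Statist. **56**, 2822 (2020).

[8] Y. V. Fyodorov, M. Shcherbina, and T. Shcherbina, arXiv:2611.12858.

[9] T. Guhr, Phys. Rev. Lett. **76**, 2258 (1996); T. Guhr and A. Müller-Groeling, arXiv:cond-mat/9702113; H. Kunz and B. Shapiro, Phys. Rev. E **58**, 400 (1998).

[10] For the weak-coupling method, see A. D. Mirlin and F. Evers, Phys. Rev. B **62**, 7920 (2000); O. Yevtushenko and V. E. Kravtsov, J. Phys. A **36**, 8265 (2003).

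[11] H. Kohler, H.-J. Sommers, S. Åberg, and T. Guhr, Phys. Rev. E **81**, 050103(R) (2010); H. Kohler, H.-J. Sommers, and S. Åberg, J. Phys. A **43**, 215102 (2010).

[12] F. Wegner, Z. Phys. B **44**, 9 (1981); N. Minami, Commun. Math. Phys. **177**, 709 (1996). For a general Hermitian background, see J.-M. Combes, F. Germinet, and A. Klein, J. Stat. Phys. **135**, 201 (2009).

[13] B. Landon, P. Sosoe, and H.-T. Yau, Adv. Math. **346**, 1137 (2019), arXiv:1609.09011.

[14] B. Landon and H.-T. Yau, Commun. Math. Phys. **355**, 949 (2017).

[15] E. Strahov and Y. V. Fyodorov, Commun. Math. Phys. **241**, 343 (2003); A. I. Bufetov and P. Lazag, arXiv:2111.05606.

[16] M. Aizenman and S. Warzel, Probab. Theory Relat. Fields **163**, 61 (2015).

[17] G. Akemann, E. Strahov, and T. R. Würfel, arXiv:2003.08128.

[18] E. Brézin and S. Hikami, Nucl. Phys. B **479**, 697 (1996); K. Johansson, Commun. Math. Phys. **215**, 683 (2001).
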